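\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Mean equicontinuity and discrete spectrum for arbitrary groups and averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the averages along which $\mu$-mean equicontinuity characterizes discrete spectrum. A F\o lner sequence of an amenable group has this property if and only if it satisfies the pointwise ergodic theorem for bounded functions on the compactifications of the group. Thus temperedness is not necessary, but it cannot simply be omitted, even for minimal uniquely ergodic $\Z$-actions. Amenability can be omitted: on every locally compact second countable group, the Ces\`aro averages of a generating random walk have the property. For abelian groups we classify all sequences of probability measures with the property, by a maximal condition and a separation condition for characters.
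\end{abstract}

\tableofcontents

\bigskip

Let $T$ be a homeomorphism of a compact metric space $(X,d)$. The Besicovitch pseudometric $d_b(x,y)=\limsup\frac1n\sum_{i=1}^n d(T^ix,T^iy)$ records how far apart two orbits are on average. The system is mean equicontinuous if nearby points are close for $d_b$, an idea due to Fomin \cite{Fo}. If $\mu$ is an invariant probability measure, and this is only required on compact sets of measure arbitrarily close to $1$, the system is $\mu$-mean equicontinuous.

Garc\'ia-Ramos \cite{GR} proved that an ergodic $\Z^d$-action is $\mu$-mean equicontinuous exactly when it has discrete spectrum. Garc\'ia-Ramos and Marcus \cite{GM} extended this to locally compact abelian groups, with averages along a F\o lner sequence that satisfies the pointwise ergodic theorem. Their tool was mean equicontinuity with respect to a function. Ergodicity was removed for $\Z$ in \cite{HLTXY}, and the theorem was carried over to countable amenable groups in \cite{YZZ} and to locally compact amenable groups in \cite{HMXZ}. The last two papers also characterize discrete spectrum by bounded complexity, in greater generality. Their results on mean equicontinuity, however, assume a tempered F\o lner sequence, so that Lindenstrauss' theorem \cite{Li} applies. Li, Yu and Zhong \cite{LYZ} recently proved a version for partitions, and left open whether temperedness is needed.

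In this paper the group need not be amenable, the measure need not be ergodic, and the averages are taken along an arbitrary sequence $\beta=(\beta_n)$ of probability measures on the group. We say that $\beta$ \textbf{characterizes discrete spectrum} if, for every action on a compact metric space and every invariant $\mu$, discrete spectrum is equivalent to $\mu$-mean equicontinuity along $\beta$. The main results are the following.

\begin{enumerate}
\item Along any F\o lner sequence, and more generally along any sequence that satisfies the mean ergodic theorem, a system is $\mu$-mean equicontinuous if and only if it has discrete spectrum and its Wiener--Wintner averages converge almost everywhere (Theorem \ref{system}).
\item A F\o lner sequence characterizes discrete spectrum if and only if it satisfies a maximal condition (M) on the compactifications of the group. For abelian or residually finite groups this is equivalent to the pointwise ergodic theorem for bounded functions in all systems (Theorem \ref{folner}). This answers the question from \cite{LYZ}.
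\item On every group, the Ces\`aro averages of a generating random walk characterize discrete spectrum (Corollary \ref{walk}).
\item On an abelian group, an arbitrary sequence $\beta$ characterizes discrete spectrum if and only if it satisfies (M), after a smoothing if the group is not discrete, together with a separation condition (J) for characters (Theorem \ref{abelian}).
\end{enumerate}

Section \ref{measure} deals with measure preserving systems and contains most of the work. Section \ref{topological} builds the topological systems needed for the converse statements. Section \ref{hybrid} combines the two and proves the results above. In Section \ref{quasi} we turn to the uniquely ergodic actions of $\Z^d$ and $\R^d$, the setting of quasicrystals, and show that counterexamples exist there too.

\bigskip

Throughout, $G$ is a locally compact second countable group with identity $e$ and left Haar measure $\nu$, and $\beta=(\beta_n)_{n\geq1}$ is a sequence of Borel probability measures on $G$. Unitary representations are strongly continuous, and measures on $G$ carry the total variation norm. We say that $\beta$ is \textbf{ergodic} if
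\[
\int\langle\pi(g)v,w\rangle\,d\beta_n(g)\longrightarrow\langle Pv,w\rangle
\]
for every unitary representation $\pi$ and all vectors $v,w$. Here and below, $P$ is the projection onto the invariant vectors.

A \textbf{F\o lner sequence} is a sequence of Borel sets with $0<\nu(F_n)<\infty$ and $\nu(gF_n\triangle F_n)/\nu(F_n)\to0$ for every $g$. We identify it with the measures $\beta_n=\nu|_{F_n}/\nu(F_n)$. It is ergodic by the mean ergodic theorem, and dominated convergence gives
\begin{equation}\label{reiter}
\|\lambda*\beta_n-\beta_n\|\to0\quad\text{for every probability measure $\lambda$ on $G$.}
\end{equation}

\section{Measure theoretic results}\label{measure}

A \textbf{measure preserving system (MPS)} is a standard probability space $(X,\mu)$ with a jointly Borel measure preserving action $(g,x)\mapsto gx$ of $G$. For a function $f$ and a probability measure $\lambda$ on $G$ we write
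\[
U_gf(x)=f(gx),\qquad A_\lambda f(x)=\int f(gx)\,d\lambda(g),\qquad A_n=A_{\beta_n},
\]
and $Mf=\sup_nA_nf$ for $f\geq0$. Note that $A_{\lambda*\beta_n}=A_nA_\lambda$. By Fubini's theorem these operators respect equality almost everywhere.

A function $f\in L^2(\mu)$ is \textbf{almost periodic} if $\{U_gf:g\in G\}$ is precompact. We use two standard facts (see \cite{BR}). The space $H_{ap}$ of almost periodic functions is the closure of the union of the finite dimensional invariant subspaces. The tensor product of $H_{ap}^{\perp}$ with any unitary representation has no nonzero invariant vector. The system has \textbf{discrete spectrum} if $H_{ap}=L^2(\mu)$.

\subsection{Mean equicontinuous and almost periodic functions}

Let $f$ be a Borel map from $X$ to a separable metric space $(Y,d_Y)$, usually $\C$. Define the pseudometrics
\[
d_{f,n}(x,y)=\int\min\{1,d_Y(f(gx),f(gy))\}\,d\beta_n(g),
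\]
$d_f=\limsup_nd_{f,n}$ and $d_f^*=\sup_nd_{f,n}$.

\begin{definition}\label{me}
An \textbf{$\eps$-family} for a pseudometric on $X$ is a finite collection of disjoint Borel sets of positive measure, each of diameter at most $\eps$, whose union has measure greater than $1-\eps$. The map $f$ is \textbf{$\mu$-mean equicontinuous} (along $\beta$) if $d_f$ has an $\eps$-family for every $\eps>0$.
\end{definition}

This depends only on the class of $f$ modulo null sets. On a compact metric space it agrees with the definition in \cite{GM}, by the argument of Lemma \ref{defs}. The next lemma adapts an argument found in \cite{HLTXY,Cai,LYZ}.

\begin{lemma}\label{sup}
If $f$ is $\mu$-mean equicontinuous, then $d_f^*$ has an $\eps$-family for every $\eps>0$.
\end{lemma}

\begin{proof}
Take an $\eps$-family $\{B_i\}$ for $d_f$ and points $y_i\in B_i$. For large $N$ the sets
$B_i'=\{x\in B_i:d_{f,n}(x,y_i)\leq2\eps\text{ for all }n\geq N\}$
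have total measure greater than $1-\eps$. Each $d_{f,n}$ has Borel balls. It is also separable, because the measurable maps $(G,\beta_n)\to Y$ form a separable space for convergence in measure. Hence $X$ has a countable Borel partition into sets of diameter at most $\eps$ for $\max_{n<N}d_{f,n}$. Finitely many of the intersections of these sets with the $B_i'$ form a $4\eps$-family for $d_f^*$.
\end{proof}

\begin{lemma}\label{basic}
Let $(X,\mu)$ be an MPS.
\begin{enumerate}
\item The bounded $\mu$-mean equicontinuous functions form an algebra that is closed under conjugation. Mean equicontinuity is preserved by pulling back through a factor map.
\item Every element of a finite dimensional invariant subspace of $L^2(\mu)$ is $\mu$-mean equicontinuous.
\item If the functions $f_j$ are $\mu$-mean equicontinuous and the functions $r_j=\limsup_nA_n\min\{1,|f-f_j|\}$ tend to $0$ in measure, then $f$ is $\mu$-mean equicontinuous.
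\end{enumerate}
\end{lemma}

\begin{proof}
For 1), intersect or pull back $\eps$-families. For 2), let $p$ lie in an invariant subspace with orthonormal basis $e_1,\dots,e_l$. Then
\begin{equation}\label{finite}
p(gx)=\sum_i\varphi_i(g)e_i(x),\qquad\varphi_i(g)=\langle U_gp,e_i\rangle.
\end{equation}
By Fubini's theorem, for every $x$ in a set of full measure this holds $\beta_n$-almost everywhere for all $n$. On that set $d_p(x,y)\leq\|p\|_2\sum_i|e_i(x)-e_i(y)|$, which gives $\eps$-families. For 3), use $d_f(x,y)\leq d_{f_j}(x,y)+r_j(x)+r_j(y)$.
\end{proof}

\begin{definition}
A function $f\in L^2(\mu)$ is \textbf{tight} if for every $\eps>0$ there is a finite dimensional subspace $W$ with $\sup_n\int\dist(U_gf,W)^2\,d\beta_n(g)<\eps$.
\end{definition}

The orthogonal projection of a tight function onto a closed invariant subspace is tight, and $W$ can then be taken inside that subspace.

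\begin{lemma}\label{tight}
Every bounded $\mu$-mean equicontinuous function is tight.
\end{lemma}

\begin{proof}
After scaling, $|f(x)|\leq1$ and $|f(x)-f(y)|\leq1$ for all $x,y$. Take an $\eps$-family $\{B_i\}$ for $d_f^*$ and points $y_i\in B_i$. Put
\begin{equation}\label{steps}
h_g=\sum_if(gy_i)1_{B_i},\qquad R(x)=\sup_n\int|f(gx)-h_g(x)|\,d\beta_n(g).
\end{equation}
Then $R\leq\eps$ on $\bigcup B_i$ and $R\leq1$ elsewhere, so $\int R\,d\mu\leq2\eps$. Since $|U_gf-h_g|\leq1$, we get $\int\|U_gf-h_g\|_2^2\,d\beta_n\leq2\eps$ for all $n$. Let $W$ be the span of the $1_{B_i}$.
\end{proof}

Let $\mathcal T$ be the set of matrix coefficients of finite dimensional unitary representations of $G$. It is an algebra, closed under conjugation.

\begin{theorem}\label{function}
Let $\beta$ be ergodic. A bounded function $f$ is $\mu$-mean equicontinuous if and only if the following three conditions hold:
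\begin{enumerate}
\item $f$ is almost periodic;
\item $\int\varphi(g)f(gx)\,d\beta_n(g)$ converges almost everywhere for each $\varphi\in\mathcal T$;
\item $A_n|f|^2$ converges almost everywhere.
\end{enumerate}
In that case $A_nf\to Pf$ almost everywhere.
\end{theorem}

\begin{proof}
$\Rightarrow$ The projection $v$ of $f$ onto $H_{ap}^\perp$ is tight. Ergodicity of $\beta$, applied to the tensor product of $H_{ap}^\perp$ with its conjugate, gives $\int|\langle U_gv,w\rangle|^2d\beta_n\to0$ for every $w$. Hence $\int\dist(U_gv,W)^2d\beta_n\to\|v\|_2^2$ for every finite dimensional $W$. So $v=0$, which is 1).

For 2), assume $|f|\leq1/2$ and $|\varphi|\leq1$, and denote the integral by $S_n(x)$. Let $B$ belong to an $\eps$-family for $d_f^*$. On $B$, the function $S_n$ differs by at most $\eps$ from the number
\[
\frac1{\mu(B)}\int_BS_n\,d\mu=\frac1{\mu(B)}\int\varphi(g)\langle U_gf,1_B\rangle\,d\beta_n(g).
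\]
These numbers converge, because the last integrand is a matrix coefficient of a unitary representation. So $\limsup_{n,l}|S_n-S_l|\leq2\eps$ outside a set of measure $\eps$, and 2) follows. Taking $\varphi=1$ we see that $A_nf$ converges almost everywhere, necessarily to its weak limit $Pf$. The same applies to $|f|^2$, which gives 3).

$\Leftarrow$ Let $p$ be as in \eqref{finite}. The $\varphi_i$ belong to $\mathcal T$. For almost every $x$,
\begin{align*}
A_n|f-p|^2(x)=A_n|f|^2(x)&-2\re\sum_i\overline{e_i(x)}\int\overline{\varphi_i(g)}f(gx)\,d\beta_n(g)\\
&+\sum_{i,j}e_i(x)\overline{e_j(x)}\int\varphi_i\overline{\varphi_j}\,d\beta_n .
\end{align*}
Every term converges almost everywhere. By Fatou's lemma the limit has integral at most $\|f-p\|_2^2$, which can be made arbitrarily small by 1). Now apply the Cauchy--Schwarz inequality and Lemma \ref{basic}.
\end{proof}

\begin{proposition}\label{sensitive}
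Let $\beta$ and $\mu$ be ergodic and let $f$ be bounded. For $\mu\times\mu$-almost every $(x,y)$,
\[
\limsup_n\int|f(gx)-f(gy)|^2\,d\beta_n(g)\geq2\dist(f,H_{ap})^2.
\]
\end{proposition}

\begin{proof}
We work on $X\times X$, where $P$ is a conditional expectation. Put $F(x,y)=|f(x)-f(y)|^2$. Since $A_nF\to PF$ weakly and $F$ is bounded, Fatou's lemma gives $\limsup A_nF\geq PF$. Since $\mu$ is ergodic, $P(h\otimes1)=P(1\otimes h)=\int h\,d\mu$ for integrable $h$. Let $u$ be the projection of $f$ onto $H_{ap}$. Then $P(f\otimes\bar f)=P(u\otimes\bar u)$, and this has modulus at most $\|u\|_2^2$ because $2|u\otimes\bar u|\leq|u|^2\otimes1+1\otimes|u|^2$. Thus $PF\geq2\|f\|_2^2-2\|u\|_2^2$.
\end{proof}

\subsection{The maximal condition}

A \textbf{compactification} of $G$ is a compact metrizable group $K$ with a continuous homomorphism $\rho:G\to K$ whose image is dense. With its Haar probability measure $m$ and the action $gk=\rho(g)k$, it is an ergodic MPS with discrete spectrum.

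\begin{definition}
Let $\Theta(t)$ be the supremum of $\int M1_E\,dm$ over all compactifications $K$ and all Borel sets $E\subset K$ with $m(E)\leq t$. We say that $\beta$ satisfies \textbf{(M)} if $\Theta(t)\to0$ as $t\to0$.
\end{definition}

Distinguishing the cases $m(E)\leq t$ and $m(E)>t$, we have for all $E\subset K$ and $t>0$
\begin{equation}\label{linear}
\int M1_E\,dm\leq\Theta(t)+m(E)/t .
\end{equation}

\begin{lemma}\label{fail}
If (M) fails, there are $\delta>0$ and a compactification $K$ with the following property. For all $\eta>0$ and $N$ there is a Borel set $E\subset K$ with $m(E)<\eta$ and $\int\sup_{n\geq N}A_n1_E\,dm>\delta$.
\end{lemma}

\begin{proof}
There are $\delta>0$ and sets $E_j$ in compactifications $K_j$ with $m(E_j)\to0$ and $\int M1_{E_j}\,dm>2\delta$. Pull them back to the closure $K$ of the image of $G$ in $\prod K_j$. The indices $n<N$ contribute at most $Nm(E_j)$ to the integral.
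\end{proof}

\begin{proposition}\label{sufficient}
Let $\beta$ satisfy (M) and let $(X,\mu)$ have discrete spectrum. Then $\int Mu_j\,d\mu\to0$ whenever $0\leq u_j\leq1$ and $\int u_j\,d\mu\to0$. More precisely,
\begin{equation}\label{dsmax}
\int M1_E\,d\mu\leq\Theta(t)+\mu(E)/t\qquad(E\subset X,\ t>0).
\end{equation}
Moreover, every Borel function on $X$ is $\mu$-mean equicontinuous.
\end{proposition}

\begin{proof}
Choose countably many finite dimensional invariant subspaces that span $L^2(\mu)$, with an orthonormal basis in each. The basis functions define a map $\Phi:X\to Z=\prod_i\C^{l_i}$ that generates the $\sigma$-algebra of $X$ modulo null sets. For each $g$ we have $\Phi(gx)=\rho(g)\Phi(x)$ almost everywhere, where $\rho:G\to\prod_iU(l_i)$ is a continuous homomorphism. The measure $\zeta=\Phi_*\mu$ is invariant under the compactification $K=\overline{\rho(G)}$. So it suffices to prove \eqref{dsmax} for $E\subset Z$.

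Put $E_z=\{k\in K:kz\in E\}$. Then $M1_E(kz)=M1_{E_z}(k)$ and $\int m(E_z)\,d\zeta(z)=\zeta(E)$. Integrating \eqref{linear} for $E_z$ over $z$ gives \eqref{dsmax}. The first assertion follows from $u_j\leq s+1_{\{u_j>s\}}$, $s>0$.

Finally, any Borel function $f$ is a limit in measure of functions $p_j$ in finite dimensional invariant subspaces. Apply the first assertion to $u_j=\min\{1,|f-p_j|\}$, and then Lemma \ref{basic}.
\end{proof}

For the converse we use Baire's theorem, as in the Banach principle and in \cite{dJR}. No assumption on $\beta$ is made.

\begin{theorem}\label{baire}
Let $\lambda$ be a probability measure on $G$. Suppose that $A_\lambda1_B$ is $m$-mean equicontinuous along $\beta$ for every Borel subset $B$ of every compactification. Then $(\lambda*\beta_n)$ satisfies (M).
\end{theorem}

\begin{proof}
Suppose not, and apply Lemma \ref{fail} to $(\lambda*\beta_n)$ to get $K$ and $\delta$. Let $\E_l$ be the conditional expectations for a refining sequence of finite partitions that generates the Borel sets of $K$. For bounded $f$ put
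\[
\omega_l(f)=\int_K\sup_n\int_G|U_gf-\E_lU_gf|(k)\,d\beta_n(g)\,dm(k).
\]
This is a seminorm. It is lower semicontinuous for the $L^1$ norm, because it becomes Lipschitz when the supremum is restricted to finitely many $n$.

We claim that $\omega_l(f)\to0$ if $f:K\to[0,1]$ is $m$-mean equicontinuous. With the notation of \eqref{steps}, write
\[
U_gf-\E_lU_gf=(U_gf-h_g)+(h_g-\E_lh_g)+\E_l(h_g-U_gf).
\]
It follows that the integrand of $\omega_l(f)$ is at most $R+\sum_i|1_{B_i}-\E_l1_{B_i}|+\E_lR$. Hence $\limsup_l\omega_l(f)\leq4\eps$, which proves the claim.

The Borel sets of $K$ modulo null sets form a complete metric space. By the claim it is covered by the closed sets $\{B:\omega_l(A_\lambda1_B)\leq\delta/4\}$, $l\geq1$. One of them contains a ball, with centre $B_0$ and radius $r$, say. If $m(E)<r$, the identity $1_E=1_{B_0\cup E}-1_{B_0\setminus E}$ gives $\omega_l(A_\lambda1_E)\leq\delta/2$. Also $\E_lU_gA_\lambda1_E\leq m(E)/a$, where $a$ is the least positive measure of an atom of the $l$-th partition. Therefore
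\[
\int\sup_nA_{\lambda*\beta_n}1_E\,dm\leq\delta/2+m(E)/a .
\]
For small $m(E)$ this contradicts the choice of $K$ and $\delta$.
\end{proof}

\begin{corollary}\label{pointwise}
An ergodic sequence satisfies (M) if and only if $A_n1_E\to m(E)$ almost everywhere for every Borel subset $E$ of every compactification.
\end{corollary}

\begin{proof}
If (M) holds, use Proposition \ref{sufficient} and Theorem \ref{function}. If it fails, Lemma \ref{fail} gives sets $E_j$ with $m(E_j)<2^{-j-1}\delta$ and $\int\sup_{n\geq j}A_n1_{E_j}\,dm>\delta$. Their union $E$ has $m(E)<\delta/2$ and $\int\limsup_nA_n1_E\,dm\geq\delta$.
\end{proof}

\subsection{Transference for F\o lner sequences}

Let $\mathcal N$ be the intersection of the kernels of all finite dimensional unitary representations of $G$ (the von Neumann kernel). It is trivial if $G$ is abelian, or discrete and residually finite. It acts trivially on every compactification. The next proof combines Calder\'on's transference \cite{Cal}, Namioka's passage to level sets, and Stein's random translations \cite{St}.

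\begin{proposition}\label{transfer}
Let $\beta$ be a F\o lner sequence and let $(X,\mu)$ be an MPS with $U_a=I$ for all $a\in\mathcal N$. Then
\[
\int M1_E\,d\mu\leq4\big(\Theta(t)+\mu(E)/t\big)\qquad(E\subset X,\ t>0).
\]
If $\beta$ satisfies (M), then $A_nf\to Pf$ almost everywhere for every bounded $f$.
\end{proposition}

\begin{proof}
Since $G$ is second countable, countably many representations suffice to define $\mathcal N$. So there is a compactification $K$ with $\ker\rho=\mathcal N$. Give it a bi-invariant metric. Fix $N$ and $\eps>0$, and put
\[
M_N=\max_{n\leq N}A_n,\qquad\delta=\int M_N1_E\,d\mu,\qquad b=\sum_{n\leq N}\beta_n .
\]
Choose a compact set $L$ with $b(G\setminus L)<\eps$. Choose a probability measure $q$ on a compact set $F\subset G$ with $\int\|\delta_g*q-q\|\,db(g)<\eps$; a far term of the F\o lner sequence, conditioned on a large compact set, will do. The function $a\mapsto\mu(E\triangle a^{-1}E)$ is continuous and vanishes on $\ker\rho$. By compactness there is $r>0$ such that
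\begin{equation}\label{close}
\mu(E\triangle a^{-1}E)<\eps/N\quad\text{if }a\in LFF^{-1}\text{ and }\dist(\rho(a),1)<2r .
\end{equation}

Let $V$ be the open $r$-ball about $1\in K$, and let $\psi(k)=\int1_V(\rho(h)^{-1}k)\,dq(h)$. Then $\int\|U_g\psi-\psi\|_1\,db(g)<\eps\|\psi\|_1$. Writing both sides as integrals over the levels $s>0$, we find a set $D=\{\psi>s\}$ with
\begin{equation}\label{level}
\int m(D\triangle g^{-1}D)\,db(g)<\eps\,m(D).
\end{equation}
Since $D\subset\rho(F)V$, there is a Borel map $\gamma:D\to F$ with $\dist(k,\rho(\gamma(k)))<r$: take the first suitable point of a countable dense subset of $F$. For $x\in X$ put $E_x=\{k\in D:\gamma(k)x\in E\}$. Then $\int m(E_x)\,d\mu(x)=\mu(E)m(D)$.

If $g\in L$ and $k,gk\in D$, then \eqref{close} applies to $a=g\gamma(k)\gamma(gk)^{-1}$ and gives
\[
\int|1_{E_x}(gk)-1_E(g\gamma(k)x)|\,d\mu(x)<\eps/N .
\]
Integrate over $k\in D$ and with respect to $b$. The pairs with $g\notin L$ and those with $gk\notin D$ each contribute at most $\eps m(D)$, by the choice of $L$ and by \eqref{level}. The total is thus at most $3\eps m(D)$. Since $\int M_N1_E(\gamma(k)x)\,d\mu(x)=\delta$ for each $k\in D$, we obtain
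\begin{equation}\label{copy}
\int_X\int_DM_N1_{E_x}(k)\,dm(k)\,d\mu(x)\geq(\delta-3\eps)m(D).
\end{equation}

Let $J=\lfloor1/m(D)\rfloor$, so that $1/2\leq Jm(D)\leq1$. Take independent points $(x_i,k_i)$, $1\leq i\leq J$, with law $\mu\times m$, and put $E'=\bigcup_iE_{x_i}k_i$. Then $\E\,m(E')\leq\mu(E)$. Right translations commute with the action, so for fixed $k$
\[
M1_{E'}(k)\geq\max_iZ_i,\qquad Z_i=(1_D\cdot M_N1_{E_{x_i}})(kk_i^{-1}).
\]
The $Z_i$ are independent, identically distributed, and nonzero with probability at most $1/J$. Since $1-(1-y)^J\geq Jy/2$ for $0\leq y\leq1/J$, we have $\E\max_iZ_i\geq J\,\E Z_1/2$. By \eqref{copy} this is at least $(\delta-3\eps)/4$. Taking expectations in \eqref{linear} for $E'$ gives $(\delta-3\eps)/4\leq\Theta(t)+\mu(E)/t$. Let $\eps\to0$ and then $N\to\infty$.

Now assume (M) and let $f$ be bounded. By \eqref{reiter}, $A_n(f-A_lf)\to0$ uniformly as $n\to\infty$, for each $l$. Hence $\limsup_n|A_nf-Pf|\leq M|A_lf-Pf|$ almost everywhere. The functions $|A_lf-Pf|$ are uniformly bounded and tend to $0$ in $L^2$. By the inequality just proved, the integral of the right side tends to $0$.
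\end{proof}

\subsection{Abelian groups and separation of characters}

In this subsection $G$ is abelian, $\widehat G$ is its dual, and $\T$ is the unit circle. For $\chi\in\widehat G$ put $p_n(\chi)=\int|\chi(g)-1|\,d\beta_n(g)$.

\begin{definition}
The sequence $\beta$ satisfies \textbf{(J)} if there are $c>0$ and an open neighbourhood $O$ of $1$ in $\widehat G$ such that $\sup_np_n(\chi)>c$ for all $\chi\in O\setminus\{1\}$.
\end{definition}

For point masses on $\Z$ this is a local form of the condition by which Badea and Grivaux characterized Jamison sequences \cite{BG}; see also \cite{De}. Condition (J) concerns single characters, whereas tightness concerns spectral measures. The next theorem uses (M) to pass from one to the other. Its second step resembles the Baldwin--Saxl argument \cite{BS}, and its third step uses the parity checks of a covering code.

\begin{theorem}\label{code}
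If $\beta$ satisfies (M) and (J), then every tight function is almost periodic.
\end{theorem}

\begin{proof}
Otherwise there is a tight unit vector in $H_{ap}^\perp$. Its spectral measure $\sigma$ on $\widehat G$ has no atoms. Its cyclic subspace is isomorphic to $L^2(\sigma)$, and its translates correspond to the functions $\hat g(\chi)=\chi(g)$.

\medskip
\emph{Step 1. For every $\eps>0$ there is a probability measure $\tau$ on $O\setminus\{1\}$ with $\sup_n\int p_n\,d\tau<\eps$.}

Fix an invariant metric on $\widehat G$. Take refining finite Borel partitions $\mathcal Q_l$ such that the diameter of the atom containing any given point tends to $0$. The conditional expectations $\E_l$ converge strongly to the identity on $L^2(\sigma)$. So for every finite dimensional $W$ we have $\|\hat g-\E_l\hat g\|_2\leq\dist(\hat g,W)+o(1)$, uniformly in $g$. By tightness,
\[
\sup_n\int\|\hat g-\E_l\hat g\|_2^2\,d\beta_n(g)\to0\qquad(l\to\infty).
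\]
Choose an atom of $\mathcal Q_l$ according to $\sigma$, and then independent points $\chi,\chi'$ in it according to the conditional measure. Let $\tau_l$ be the law of $\chi/\chi'$. Then $\int|\xi(g)-1|^2d\tau_l(\xi)=2\|\hat g-\E_l\hat g\|_2^2$, so $\sup_n\int p_n\,d\tau_l\to0$. Also $\tau_l(\{1\})=0$ and $\tau_l(O)\to1$. Condition $\tau_l$ on $O\setminus\{1\}$, for large $l$.

\medskip
\emph{Step 2. For every finite set $I$ and $\theta>0$ there are characters $\chi_i$ and indices $n_i$, $i\in I$, with}
\begin{equation}\label{independent}
p_{n_i}(\chi_i)>c\quad(i\in I),\qquad\sum_{i\neq j}p_{n_i}(\chi_j)<\theta .
\end{equation}

Choose the $\chi_i$ independently with law $\tau$, and let $n_i$ be the least $n$ with $p_n(\chi_i)>c$. It exists by (J). For $j\neq i$ the character $\chi_j$ is independent of $n_i$. So the sum in \eqref{independent} has expectation at most $|I|^2\eps$, which is less than $\theta$ for small $\eps$.

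\medskip
\emph{Step 3. A contradiction with (M).}

Put $b=c/2\pi$ and fix $r\geq1$. Let $\Lambda=(\Z/2\Z)^r$, choose $L$ with $2^r(1-b)^L\leq1/4$, and let $I=\Lambda\times\{1,\dots,L\}$. Write $a_i\in\Lambda$ for the first coordinate of $i\in I$. Apply Step 2 with $\theta=b/2$. Let $G$ act on $\T^I$, with Haar measure $\mu$, by $gz=(\chi_i(g)z_i)_i$. This system has discrete spectrum. Let $u:\T\to\{0,1\}$ be the indicator function of a half circle, and define
\[
s(z)=\sum_{i\in I}u(z_i)a_i\in\Lambda,\qquad E=\{z:s(z)=0\}.
\]
The $a_i$ span $\Lambda$, so $\mu(E)=2^{-r}$. Put
\[
q_{ij}(z)=\beta_{n_i}\{g:u(\chi_j(g)z_j)\neq u(z_j)\}.
\]
For $\xi\in\T$, the set of $w\in\T$ with $u(\xi w)\neq u(w)$ has measure $|\arg\xi|/\pi$, which lies between $|\xi-1|/\pi$ and $|\xi-1|/2$. Hence \eqref{independent} gives
\[
\int q_{ii}\,d\mu>2b,\qquad\sum_{i\neq j}\int q_{ij}\,d\mu<b/4 .
\]
The events $\{q_{ii}\geq b\}$ therefore have measure at least $b$. They are independent, since $q_{ii}$ depends only on $z_i$. So, for $z$ in a set of measure at least $3/4$, every element of $\Lambda$ equals $a_i$ for some $i$ with $q_{ii}(z)\geq b$.

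For such a $z$, choose $i$ with $a_i=s(z)$ and $q_{ii}(z)\geq b$. If $g$ changes the value of $u$ in the coordinate $i$ and in no other, then $s(gz)=s(z)+a_i=0$. Thus $A_{n_i}1_E(z)\geq b-\sum_{j\neq i}q_{ij}(z)$. Integrating, we get $\int M1_E\,d\mu\geq3b/4-b/4=b/2$. By \eqref{dsmax}, $b/2\leq\Theta(t)+2^{-r}/t$ for all $r$ and $t$. This contradicts (M).
\end{proof}

\section{Topological results}\label{topological}

A \textbf{topological dynamical system (TDS)} is a compact metric space $(X,d)$ with a jointly continuous action of $G$. We may scale $d$ so that $d\leq1$. Put
\[
d_b(x,y)=\limsup_n\int d(gx,gy)\,d\beta_n(g).
\]
The system is \textbf{mean equicontinuous} (along $\beta$) if $d_b(x,y)\to0$ uniformly as $d(x,y)\to0$.

\subsection{Smoothing and topological models}

Fix a compact neighbourhood of $e$, equal to $\{e\}$ if $G$ is discrete. Let $\kappa$ be the normalized restriction of $\nu$ to it, and let $\tilde\beta=(\kappa*\beta_n)$. Thus $\tilde\beta=\beta$ for discrete groups. Denote by $\tilde d_b$ the pseudometric $d_b$ computed along $\tilde\beta$.

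\begin{lemma}\label{smooth}
For every TDS and $\eps>0$ there is $C$ with $d_b\leq\eps+C\tilde d_b$ and $\tilde d_b\leq\eps+Cd_b$.
\end{lemma}

\begin{proof}
The function $d'(x,y)=\int d(hx,hy)\,d\kappa(h)$ is continuous and vanishes exactly on the diagonal. By compactness, $d\leq\eps+Cd'$ and $d'\leq\eps+Cd$ for some $C$. Average these inequalities along $\beta$.
\end{proof}

\begin{lemma}\label{model}
Let $B$ be a Borel subset of a compactification $K$. There are a TDS $Y$, an equivariant Borel map $\Phi:K\to Y$ and $f\in C(Y)$ with $f\circ\Phi=A_\kappa1_B$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of functions $y:G\to[0,1]$ with $|y(sg)-y(g)|\leq\|\kappa*\delta_s-\kappa\|$ for all $s,g$. The right side tends to $0$ as $s\to e$. By the Arzel\`a--Ascoli theorem, $Y$ is compact and metrizable for locally uniform convergence. The action $(hy)(g)=y(gh)$ is jointly continuous. Take $\Phi(k)(g)=A_\kappa1_B(gk)$ and $f(y)=y(e)$.
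\end{proof}

\subsection{Mean equicontinuity without discrete spectrum}

Eisner and Grivaux \cite{EG} used conditions related to the failure of the Jamison property to construct rigid weakly mixing systems. Here we use a skew product whose cocycle is a sum of coboundaries, in the manner of Furstenberg \cite{Fu}.

\begin{theorem}\label{skew}
Let $G$ be abelian and suppose that $\beta$ does not satisfy (J). Then there is a TDS that is mean equicontinuous along $\beta$ and has no invariant measure with discrete spectrum.
\end{theorem}

\begin{proof}
There is a sequence of distinct characters tending to $1$ on which $\sup_np_n$ tends to $0$. Let $C_j$ be increasing compact sets whose interiors cover $G$. We choose characters $\chi_j$ from this sequence, and elements $g_j\in G$, such that
\begin{enumerate}
\item[(a)] $\sup_np_n(\chi_j)\leq2^{-j}$, and $|\chi_j-1|\leq2^{-j}$ on $C_j\cup\{g_1,\dots,g_{j-1}\}$;
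\item[(b)] $|\chi_j(g_j)-1|>1$ and $\sum_{l<j}|\chi_l(g_j)-1|<2^{-j}$.
\end{enumerate}
Suppose the choices before $j$ have been made. The function
$\psi=\max\{0,2^{-j}-\sum_{l<j}|\chi_l-1|\}$
is Bohr almost periodic, nonnegative and nonzero, so it has a positive mean $a$. If a character $\chi$ satisfies $|\chi-1|\leq1$ on $\{\psi>0\}$, then the mean of $\psi\chi$ has real part at least $a/2$. By Bessel's inequality there are only finitely many such $\chi$. Choose $\chi_j$ satisfying (a) outside this finite set. Then some $g_j$ satisfies (b). Note that
\begin{equation}\label{others}
\sum_{l\neq j}|\chi_l(g_j)-1|\leq2^{1-j}.
\end{equation}

Let $\rho(g)=(\chi_j(g))_j\in\T^{\mathbb N}$ and $K=\overline{\rho(G)}$. By (a), the series
\[
c(g,z)=\frac12\sum_j\re\big((\chi_j(g)-1)z_j\big)
\]
defines a continuous cocycle on $G\times K$. Let $G$ act on $X=K\times\T$ by
\[
g(z,w)=(\rho(g)z,\,we^{ic(g,z)}).
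\]
Take $d$ proportional to $\sum_j2^{-j}|z_j-z_j'|+|w-w'|$. By (a),
\[
\int|c(g,z)-c(g,z')|\,d\beta_n(g)\leq\sum_j2^{-j}|z_j-z_j'|.
\]
Hence $d_b\leq2d$, and $X$ is mean equicontinuous.

Let $\mu$ be an invariant measure. It projects to the Haar measure $m$ of $K$. Suppose that the coordinate function $w$ is almost periodic. Then the functions $\phi_j(z)=e^{ic(g_j,z)}=U_{g_j}w/w$ form a precompact subset of $L^2(m)$. By \eqref{others}, $\rho(g_j)\to1$ in $K$. Therefore $\|\phi_j(\rho(g_j)\,\cdot)-\phi_j\|_2\to0$. On the other hand,
\[
c(g_j,\rho(g_j)z)-c(g_j,z)=\frac12\sum_l\re\big((\chi_l(g_j)-1)^2z_l\big)=t_j(z)+o(1)
\]
uniformly in $z$, where $t_j(z)=\frac12\re((\chi_j(g_j)-1)^2z_j)$. So $e^{it_j}\to1$ in $L^2(m)$. As $|t_j|\leq2<\pi$, it follows that $\|t_j\|_2\to0$.

If $\chi_j^2\neq1$, then $\int z_j^2\,dm=0$ and $\|t_j\|_2^2=|\chi_j(g_j)-1|^4/8>1/8$. If $\chi_j^2=1$, then $\chi_j(g_j)=-1$ and $|t_j|=2$ everywhere. This contradiction shows that $\mu$ does not have discrete spectrum.
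\end{proof}

\section{Measure theoretic and topological results}\label{hybrid}

In this section $X$ is a TDS and $\mu$ is an invariant Borel probability measure. The following definitions are those of \cite{GR,GM}, with $\beta$ in place of the F\o lner sequence.

\begin{definition}
The system is \textbf{$\mu$-mean equicontinuous} if for every $\tau>0$ there is a compact set $S$ with $\mu(S)\geq1-\tau$ on which $d_b(x,y)\to0$ uniformly as $d(x,y)\to0$. It is \textbf{$\mu$-mean sensitive} if there is $\eps>0$ such that every Borel set of positive measure contains points $x,y$ with $d_b(x,y)>\eps$.
\end{definition}

\begin{lemma}\label{defs}
The following are equivalent:
\begin{enumerate}
\item $X$ is $\mu$-mean equicontinuous along $\beta$.
\item $d_b$ has an $\eps$-family for every $\eps>0$.
\item Every $f\in C(X)$ is $\mu$-mean equicontinuous along $\beta$.
\item $X$ is $\mu$-mean equicontinuous along $\tilde\beta$.
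\end{enumerate}
\end{lemma}

\begin{proof}
$1)\Rightarrow2)$ Partition $S$ into finitely many Borel sets of small diameter.

$2)\Rightarrow1)$ For each $j\geq1$ take a $2^{-j}\tau$-family. By regularity we may assume that its members are compact, and hence at positive distance from each other. Let $S_j$ be their union and $S=\bigcap S_j$.

$2)\Rightarrow3)$ For every $\eps>0$ there is $C$ with $|f(x)-f(y)|\leq\eps+Cd(x,y)$.

$3)\Rightarrow2)$ If $\{x_i\}$ is a finite $\eps$-net and $f_i=d(\cdot,x_i)$, then $d(x,y)\leq2\eps+\sum_i|f_i(x)-f_i(y)|$.

$1)\Leftrightarrow4)$ This follows from Lemma \ref{smooth}.
\end{proof}

\subsection{Arbitrary groups}

\begin{theorem}\label{system}
Let $\beta$ be ergodic, for instance any F\o lner sequence. Then $X$ is $\mu$-mean equicontinuous if and only if $(X,\mu)$ has discrete spectrum and
\[
\int\varphi(g)f(gx)\,d\beta_n(g)
\]
converges almost everywhere for all $f\in C(X)$ and $\varphi\in\mathcal T$.
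\end{theorem}

\begin{proof}
Combine Lemma \ref{defs} and Theorem \ref{function}. Here $C(X)$ is dense in $L^2(\mu)$, and condition 3) of that theorem is condition 2) for $|f|^2$ and $\varphi=1$.
\end{proof}

\begin{theorem}\label{half}
For any $G$ and any $\beta$, the following are equivalent:
\begin{enumerate}
\item Every TDS is $\mu$-mean equicontinuous for every invariant $\mu$ with discrete spectrum.
\item The same holds for every ergodic $\mu$ with discrete spectrum.
\item $\tilde\beta$ satisfies (M).
\end{enumerate}
In particular, an ergodic sequence $\beta$ characterizes discrete spectrum if and only if $\tilde\beta$ satisfies (M).
\end{theorem}

\begin{proof}
$3)\Rightarrow1)$ Apply Proposition \ref{sufficient} to $\tilde\beta$, and then Lemma \ref{defs}.

$1)\Rightarrow2)$ is immediate.

$2)\Rightarrow3)$ Let $B$ be a Borel subset of a compactification, and take $Y,\Phi,f$ from Lemma \ref{model}. The system $(Y,\Phi_*m)$ is a factor of $(K,m)$, so it is ergodic and has discrete spectrum. By 2) and Lemma \ref{defs}, $f$ is mean equicontinuous for $\Phi_*m$. Hence $A_\kappa1_B=f\circ\Phi$ is $m$-mean equicontinuous. Apply Theorem \ref{baire} with $\lambda=\kappa$.

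The last assertion now follows from Theorem \ref{system}.
\end{proof}

The next result extends all five conditions of the main theorem of \cite{GM} to arbitrary groups.

\begin{corollary}\label{walk}
Let $\beta$ be ergodic and satisfy (M). The following are equivalent:
\begin{enumerate}
\item $X$ is $\mu$-mean equicontinuous.
\item $1_B$ is $\mu$-mean equicontinuous for every Borel set $B$.
\item Every Borel function is $\mu$-mean equicontinuous.
\item $(X,\mu)$ has discrete spectrum.
\end{enumerate}
If $\mu$ is ergodic, they are also equivalent to:
\begin{enumerate}
\item[5.] $X$ is not $\mu$-mean sensitive.
\end{enumerate}
On every $G$ the hypotheses hold for $\beta_n=\frac1n\sum_{j=1}^n\lambda^{*j}$, where $\lambda$ is any probability measure whose support generates a dense subgroup.
\end{corollary}

\begin{proof}
Proposition \ref{sufficient} gives $4)\Rightarrow3)$. Clearly $3)\Rightarrow2)$, and $3)\Rightarrow1)$ by Lemma \ref{defs}. Theorems \ref{function} and \ref{system} give $2)\Rightarrow4)$ and $1)\Rightarrow4)$. Lemma \ref{defs} gives $1)\Rightarrow5)$. If $\mu$ is ergodic and 4) fails, some Lipschitz function is not almost periodic. By Proposition \ref{sensitive}, $d_b$ is then bounded below almost everywhere by a positive constant, so 5) fails.

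For the last assertion, let $\pi$ be a unitary representation. The operators $\int\pi\,d\beta_n$ are the Ces\`aro means of the contraction $\int\pi\,d\lambda$, so they converge to the projection onto its fixed vectors. By strict convexity these vectors are fixed by the support of $\lambda$, hence by $G$. Thus $\beta$ is ergodic. The $A_n$ are the Ces\`aro means of the Markov operator $A_\lambda$, and Hopf's maximal inequality \cite{Kr} states that $m\{M1_E>s\}\leq m(E)/s$. So $\Theta(t)\leq2\sqrt t$.
\end{proof}

\subsection{Amenable groups}

\begin{theorem}\label{folner}
For a F\o lner sequence $\beta$, the following are equivalent:
\begin{enumerate}
\item $\beta$ characterizes discrete spectrum.
\item Every TDS is $\mu$-mean equicontinuous for every ergodic $\mu$ with discrete spectrum.
\item $\beta$ satisfies (M).
\item $A_n1_E\to m(E)$ almost everywhere for every Borel subset $E$ of every compactification.
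\item $A_nf\to Pf$ almost everywhere for every bounded $f$ in every MPS on which $\mathcal N$ acts trivially.
\end{enumerate}
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ is immediate.

$2)\Rightarrow4)$ By Theorem \ref{half}, $\tilde\beta$ satisfies (M). By \eqref{reiter}, $\|\tilde\beta_n-\beta_n\|\to0$. So $\tilde\beta$ is ergodic, Corollary \ref{pointwise} gives 4) for $\tilde\beta$, and 4) follows for $\beta$.

$4)\Rightarrow3)$ is Corollary \ref{pointwise}, and $3)\Rightarrow1)$ is Corollary \ref{walk}.

$3)\Rightarrow5)$ is Proposition \ref{transfer}, and $5)\Rightarrow4)$ holds because $\mathcal N$ acts trivially on compactifications.
\end{proof}

\begin{example}\label{bad}
In $\Z$, the intervals $F_n=[n,n+\sqrt n]$ do not characterize discrete spectrum. They are the classical example of failure of pointwise convergence \cite{AJ}; see \cite{BJR} for general intervals. Directly, let $L\geq3$, $K=\Z/L^2\Z$ and $E=\{0,\dots,3L-1\}$. For each $k\in K$ there is $n\in[L^2,2L^2)$ with $n+k=0$ in $K$, and then $F_n+k\subset E$. So $M1_E=1$ while $m(E)=3/L$, and (M) fails.

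By Theorem \ref{baire} with $\lambda=\delta_e$, some Borel set in a compactification of $\Z$ has an indicator function that is almost periodic but not mean equicontinuous. Hence temperedness cannot be omitted from the theorem on partitions in \cite{LYZ} either.
\end{example}

\begin{example}
In $\Z^2$, any sequence of rectangles $[0,a_n)\times[0,b_n)$ with $a_n,b_n\to\infty$ characterizes discrete spectrum. Indeed, $M$ is dominated by the composition of two one-parameter maximal operators, which are bounded on $L^2$. Temperedness means that $\nu(\bigcup_{l<n}F_l^{-1}F_n)\leq C\nu(F_n)$, and it fails if sides $(j,j^2)$ alternate with sides $(j^2,j)$.
\end{example}

\begin{corollary}
Let $G$ be amenable. Every F\o lner sequence of $G$ characterizes discrete spectrum if and only if $\rho$ is onto for every compactification. For countable $G$ this means that all compactifications are finite.
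\end{corollary}

\begin{proof}
If $\rho$ is onto, it has a Borel section, so $m=\rho_*\lambda$ for a probability measure $\lambda$ on $G$. Then $\rho_*(\lambda*\beta_n)=m$, and \eqref{reiter} gives $\|\rho_*\beta_n-m\|\to0$. This implies condition 4) of Theorem \ref{folner}.

If $\rho$ is not onto, the proper dense Borel subgroup $\rho(G)$ is null by Steinhaus' theorem. Take a F\o lner sequence of compact sets $F_l$, and open neighbourhoods $V_l$ of $1$ such that $E_l=\rho(F_l)V_l$ has measure less than $1/l$. For each $l$, finitely many sets $\rho(g_{l,j})^{-1}V_l$ cover $K$. The sets $F_lg_{l,j}$, listed in order of increasing $l$, form a F\o lner sequence with $M1_{E_l}=1$ for all $l$. So (M) fails.
\end{proof}

\subsection{Abelian groups}

\begin{theorem}\label{abelian}
Let $G$ be abelian and let $\beta$ be any sequence of probability measures on $G$. The following are equivalent:
\begin{enumerate}
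\item $\beta$ characterizes discrete spectrum.
\item For every TDS and every ergodic $\mu$, discrete spectrum is equivalent to $\mu$-mean equicontinuity.
\item $\tilde\beta$ satisfies (M) and $\beta$ satisfies (J).
\end{enumerate}
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ is immediate.

$2)\Rightarrow3)$ Theorem \ref{half} gives (M). If (J) failed, the system of Theorem \ref{skew} would contradict 2), since it carries an ergodic invariant measure.

$3)\Rightarrow1)$ By Theorem \ref{half}, discrete spectrum implies $\mu$-mean equicontinuity. Passing from $\beta$ to $\tilde\beta$ changes $p_n(\chi)$ by at most $\int|\chi-1|\,d\kappa$, which tends to $0$ as $\chi\to1$. So $\tilde\beta$ satisfies (J). If $X$ is $\mu$-mean equicontinuous, Lemmas \ref{defs} and \ref{tight} show that every continuous function is tight for $\tilde\beta$. By Theorem \ref{code} it is almost periodic. Hence $H_{ap}=L^2(\mu)$.
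\end{proof}

\begin{example}
Mean equicontinuity along subsequences of the integers was considered by Cai \cite{Cai} in connection with rigidity. Let $\beta_n$ be uniform on $\{1,4,\dots,n^2\}\subset\Z$. This sequence is not ergodic. It satisfies (M), because $M$ is bounded on $L^2$, uniformly over all systems, by Bourgain's theorem \cite{Bo}. If $\chi(g)=e^{i\theta g}$ with $0<|\theta|\leq1/4$, take $n=\lfloor|\theta|^{-1/2}\rfloor$. Then $1/16\leq|\theta|j^2\leq1$ for $n/2\leq j\leq n$, which gives (J). So the squares characterize discrete spectrum.
\end{example}

\begin{remark}
One case remains open here. If $G$ is not abelian and $\beta$ is not ergodic, Theorem \ref{half} still says exactly when discrete spectrum implies $\mu$-mean equicontinuity. For the reverse implication we then have only a sufficient condition, namely that all tight functions are almost periodic.
\end{remark}

\section{Relationship to quasicrystals and uniquely ergodic systems}\label{quasi}

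In \cite{GM} the characterization of discrete spectrum is applied to the uniquely ergodic $\R^d$-actions that come from Delone sets. In a uniquely ergodic system the averages of continuous functions converge uniformly along every F\o lner sequence. One might therefore expect the choice of the sequence to be irrelevant for such systems. The following result shows that unique ergodicity does not achieve this.

\begin{theorem}\label{strict}
Let $G=\Z^d$ or $\R^d$, and let $\beta$ be a F\o lner sequence that does not satisfy (M). Then there is a minimal uniquely ergodic TDS that has discrete spectrum and is not $\mu$-mean equicontinuous.
\end{theorem}

\begin{proof}
Take $K$ and $\delta$ from Lemma \ref{fail}, and $0<\eta<\delta^2/28$. Let $\lambda_j$ be uniform on a cube so large that $\|\delta_g*\lambda_j-\lambda_j\|\leq2^{-j}$ for $|g|\leq j$. By \eqref{reiter} there is $N_j\geq j$ with $\|\lambda_j*\beta_n-\beta_n\|<\delta/2$ for $n\geq N_j$. Approximating in $L^1$ the indicator functions from Lemma \ref{fail}, we find continuous $\phi_j:K\to[0,1]$ with
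\[
\int\phi_j\,dm<2^{-j}\eta,\qquad\int\sup_{n\geq N_j}A_n\phi_j\,dm>\delta .
\]
Put $\psi_j=A_{\lambda_j}\phi_j$ and $\psi=\sum_{j\geq1}\psi_j$. Then $\int\psi\,dm<\eta$. For $n\geq N_j$ we have $A_n\min\{1,\psi\}\geq A_n\psi_j\geq A_n\phi_j-\delta/2$. Hence
\begin{equation}\label{large}
\int\limsup_nA_n\min\{1,\psi\}\,dm\geq\delta/2 .
\end{equation}
The series $c(g,k)=\sum_j(\psi_j(gk)-\psi_j(k))$ converges uniformly on compact subsets of $G\times K$. It is a continuous cocycle, equal to $\psi(gk)-\psi(k)$ on the invariant set $\{\psi<\infty\}$.

The dual of $K$ is a countable subgroup of $\widehat G$. For our groups $G$, only countably many characters have a nonzero power in this subgroup. Choose $\chi$ outside that countable set. Then $(\rho,\chi)$ has dense image in $K\times\T$. For $0\leq t\leq1$ let $X_t$ be $K\times\T$ with the action
\[
g(k,w)=(gk,\,\chi(g)e^{itc(g,k)}w),
\]
and let $\mu$ be the Haar measure of $K\times\T$. The map $(k,w)\mapsto(k,we^{-it\psi(k)})$ is a measurable isomorphism onto the rotation by $(\rho,\chi)$. So $\mu$ is ergodic and has discrete spectrum.

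Unique ergodicity follows as in \cite{Fu}. Any invariant measure projects to $m$, so the average of its rotations in the $w$ coordinate is $\mu$. Since $\mu$ is ergodic, almost all these rotations equal $\mu$, and so does the measure itself. As $\mu$ has full support, $X_t$ is minimal.

Suppose that every $X_t$ is $\mu$-mean equicontinuous. The continuous function $w$ and the eigenfunction $we^{-it\psi}$ are then $\mu$-mean equicontinuous. By Lemma \ref{basic} so is $e^{it\psi}$. By Theorem \ref{function}, $A_ne^{it\psi}\to\int e^{it\psi}dm$ almost everywhere, for every $t$. Let
\[
H(s)=\int_0^1(1-\cos ts)\,dt=1-\frac{\sin s}s .
\]
Fubini's theorem and dominated convergence give $A_n(H\circ\psi)\to\int H\circ\psi\,dm$ almost everywhere. For $s\geq0$ we have $\min\{1,s\}^2/7\leq H(s)\leq s$. By the Cauchy--Schwarz inequality,
\[
\limsup_nA_n\min\{1,\psi\}\leq\sqrt{7\eta}<\delta/2
\]
almost everywhere. This contradicts \eqref{large}, so some $X_t$ is as required.
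\end{proof}

Thus, for $\Z^d$ and $\R^d$, the conditions of Theorem \ref{folner} can be tested on minimal uniquely ergodic systems. The theorem applies, for instance, to the intervals of Example \ref{bad}. It also shows that in Theorem \ref{system} it is not enough to take $\varphi=1$, that is, to ask that almost every point be generic.

There are related characterizations of discrete spectrum by almost periodicity of points. Bellow and Losert \cite{BL} for $\Z$, and Lenz, Spindeler and Strungaru \cite{LSS} for abelian groups, showed that an ergodic system has discrete spectrum exactly when almost every orbit is Besicovitch almost periodic, for averages that satisfy the pointwise ergodic theorem. The second half of the proof of Theorem \ref{function} uses the same kind of approximation. It is also proved in \cite{LSS} that a uniquely ergodic system has discrete spectrum exactly when its points are mean almost periodic, and there the F\o lner sequence is arbitrary. By Theorem \ref{strict}, this separates the two notions: along any F\o lner sequence of $\Z^d$ or $\R^d$ without (M), all points of a minimal system can be mean almost periodic although the system is not $\mu$-mean equicontinuous.

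\begin{thebibliography}{99}
\bibitem{AJ} M. A. Akcoglu and A. del Junco, Convergence of averages of point transformations, \emph{Proc. Amer. Math. Soc.} 49 (1975).
\bibitem{BG} C. Badea and S. Grivaux, Size of the peripheral point spectrum under power or resolvent growth conditions, \emph{J. Funct. Anal.} 246 (2007).
\bibitem{BS} J. T. Baldwin and J. Saxl, Logical stability in group theory, \emph{J. Austral. Math. Soc.} 21 (1976).
\bibitem{BJR} A. Bellow, R. Jones and J. Rosenblatt, Convergence for moving averages, \emph{Ergodic Theory Dynam. Systems} 10 (1990).
\bibitem{BL} A. Bellow and V. Losert, The weighted pointwise ergodic theorem and the individual ergodic theorem along subsequences, \emph{Trans. Amer. Math. Soc.} 288 (1985).
\bibitem{BR} V. Bergelson and J. Rosenblatt, Mixing actions of groups, \emph{Illinois J. Math.} 32 (1988).
\bibitem{Bo} J. Bourgain, On the maximal ergodic theorem for certain subsets of the integers, \emph{Israel J. Math.} 61 (1988).
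\bibitem{Cai} F. Cai, Measure-theoretic equicontinuity and rigidity, arXiv:1904.09547.
\bibitem{Cal} A. P. Calder\'on, Ergodic theory and translation-invariant operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 59 (1968).
\bibitem{dJR} A. del Junco and J. Rosenblatt, Counterexamples in ergodic theory and number theory, \emph{Math. Ann.} 245 (1979).
\bibitem{De} V. Devinck, Jamison sequences in countably infinite discrete abelian groups, arXiv:1503.00298.
\bibitem{EG} T. Eisner and S. Grivaux, Hilbertian Jamison sequences and rigid dynamical systems, arXiv:1101.4553.
\bibitem{Fo} S. Fomin, On dynamical systems with a purely point spectrum, \emph{Dokl. Akad. Nauk SSSR} 77 (1951).
\bibitem{Fu} H. Furstenberg, Strict ergodicity and transformation of the torus, \emph{Amer. J. Math.} 83 (1961).
\bibitem{GR} F. Garc\'ia-Ramos, Weak forms of topological and measure-theoretical equicontinuity: relationships with discrete spectrum and sequence entropy, \emph{Ergodic Theory Dynam. Systems} 37 (2017).
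\bibitem{GM} F. Garc\'ia-Ramos and B. Marcus, Mean sensitive, mean equicontinuous and almost periodic functions for dynamical systems, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 729--746.
\bibitem{HMXZ} Z. Hu, X. Ma, L. Xu and X. Zhou, Discrete spectrum of probability measures for locally compact group actions, preprint (2024).
\bibitem{HLTXY} W. Huang, J. Li, J.-P. Thouvenot, L. Xu and X. Ye, Bounded complexity, mean equicontinuity and discrete spectrum, \emph{Ergodic Theory Dynam. Systems} 41 (2021).
\bibitem{Kr} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, 1985.
\bibitem{LSS} D. Lenz, T. Spindeler and N. Strungaru, Pure point spectrum for dynamical systems and mean almost periodicity, arXiv:2006.10825.
\bibitem{LYZ} J. Li, T. Yu and X. Zhong, The equivalence of precompactness, zero maximal pattern entropy and bounded mean complexity for finite partitions, arXiv:2603.19772.
\bibitem{Li} E. Lindenstrauss, Pointwise theorems for amenable groups, \emph{Invent. Math.} 146 (2001).
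\bibitem{St} E. M. Stein, On limits of sequences of operators, \emph{Ann. of Math.} 74 (1961).
\bibitem{YZZ} T. Yu, G. Zhang and R. Zhang, Discrete spectrum for amenable group actions, arXiv:1908.08434.
\end{thebibliography}

\end{document}
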